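\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of the $\Pi^0_4$ conservation\\ of the Ordered Variable Word theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\HJ}{\mathit{HJ}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}

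\begin{document}

\maketitle

\begin{abstract}
The Ordered Variable Word theorem ($\OVW$) of Carlson and Simpson provides, for each finite coloring of the words over a finite alphabet, an infinite monochromatic tree of words generated by substitutions. Le Hou\'erou and Levy Patey showed that $\WKL_0 + \OVW$ is $\forall\Pi^0_4$-conservative over $\RCA_0 + \BSig_2$.

We give a short proof of their theorem. It replaces the calculus of large sets by one lemma, proved by induction on a finite tree of integers, and it uses no Ramsey theory beyond the Hales--Jewett theorem.
\end{abstract}

\section{Introduction}

Partition theorems for trees extend the infinite pigeonhole principle by requiring the monochromatic set to keep the shape of the tree being colored. \emph{Reverse mathematics} measures the cost of this requirement, by comparing such statements with subsystems of second-order arithmetic. We refer to Simpson~\cite{simpson} for the systems $\RCA_0$, $\WKL_0$ and $\ACA_0$. This article is about a partition theorem for the tree of words over a finite alphabet, and gives an elementary explanation of its proof-theoretic weakness.

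\subsection{Ordered Variable Word theorem}

Let $A$ be a finite alphabet and let $\star$ be a new symbol. A word $w$ over $A \sqcup \{\star\}$ which begins with $\star$ is called a \emph{left variable word}. For $\alpha \in A$, the result of writing $\alpha$ in place of each $\star$ is denoted by $w[\alpha]$. The following statement is the Ordered Variable Word theorem ($\OVW$).

\begin{theorem}[Carlson and Simpson~\cite{cs}]
Whenever the words over a finite alphabet $A$ are colored with finitely many colors, one can find a word $c_0$ and left variable words $w_1, w_2, \dots$ such that all the words
\[
c_0\, w_1[\alpha_1] \cdots w_n[\alpha_n] \qquad (n \in \NN,\ \alpha_1, \dots, \alpha_n \in A)
\]
receive the same color.
\end{theorem}

Miller and Solomon~\cite{ms} showed that $\WKL_0$ does not prove $\OVW$, and Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{almp} showed that $\ACA_0$ does. That $\OVW$ is strictly weaker than $\ACA_0$ was first deduced from the conservation theorem below. Liu and Patey~\cite{liupatey} have since obtained the separation over $\omega$-models.

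\subsection{Partial conservation and its proofs}

The collection scheme $\BSig_2$ consists of the formulas
\[
\forall x < a\, \exists y\, \varphi(x,y) \rightarrow \exists b\, \forall x < a\, \exists y < b\, \varphi(x,y)
\]
with $\varphi$ in $\Sigma^0_2$. Over $\RCA_0$, it is equivalent to the infinite pigeonhole principle~\cite{hirst}, which is $\OVW$ for a one-letter alphabet. A sentence is $\forall\Pi^0_n$ if it has the form $\forall X \varphi(X)$ with $\varphi$ in $\Pi^0_n$. Our purpose is to give a new proof of the following result.

\begin{theorem}[Le Hou\'erou and Levy Patey~\cite{lp}]\label{thm:main}
Every $\forall\Pi^0_4$ sentence provable in $\WKL_0 + \OVW$ is provable in $\RCA_0 + \BSig_2$.
\end{theorem}

We know of two earlier proofs. The original one~\cite{lp} uses a variant of the $\omega^n$-large sets of Ketonen and Solovay~\cite{ks}, introduced by Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}. It proves a splitting lemma for large sets, then a largeness version of the Graham--Rothschild theorem, and then a largeness version of $\OVW$. The last step alternates two inductive lemmas, starting from primitive recursive bounds for the finite Carlson--Simpson theorem. The second proof is due to Patey~\cite{patey}, who obtained the stronger conclusion of $\Pi^1_1$ conservation for $\RCA_0 + \OVW$; weak K\"onig's lemma can be added to his construction by a theorem of H\'ajek~\cite{hajek}. It formalizes the forcing of~\cite{liupatey} in non-standard models, with reservoirs in a coded Scott ideal, and controls the jump of the solution by Shore blocking.

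Like the first of these proofs, ours builds a cut in a non-standard model. It is shorter for three reasons.
\begin{itemize}
\item In a homogeneous $\omega^{n+1}$-large set, the minimum both counts the blocks above it and has to share their color. We separate the two roles. We use a finite tree of integers, called a \emph{scaffold}, whose inner nodes only count, and whose leaves alone carry variables. A coloring can then be made homogeneous with no loss of height, so nothing has to be split or regrouped.
\item We homogenize two colorings at once, one on truncated words and one on words of full length. This statement passes directly from the children of a node to the node itself, and at a leaf it is the Hales--Jewett theorem. The Graham--Rothschild and finite Carlson--Simpson theorems are not needed.
\item The cut is read off a branch of the scaffold. It is built with one kind of requirement, instead of five in~\cite{lp}.
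\end{itemize}
The proof quotes two classical results, both also used in~\cite{lp}: Shelah's bound for the Hales--Jewett theorem (Theorem~\ref{thm:hj}), and the fact that semi-regular cuts give models of $\WKL_0$ (Proposition~\ref{prop:cut}).

Several of its ideas are borrowed. The method of cuts goes back to Kirby and Paris~\cite{kp}, and was applied to Ramsey's theorem for pairs by Patey and Yokoyama~\cite{py}. Definition~\ref{def:theta} and Lemma~\ref{lem:existence} adapt the apartness condition of~\cite{lpy} and the accompanying existence proof. Treating blocks from right to left with product colorings is the usual proof of the multidimensional Hales--Jewett theorem, and it is followed by a pigeonhole argument on blocks in~\cite[Section~4]{lp}, as it is here. Thinning a tree by a pigeonhole argument at each node is familiar from bushy tree forcing~\cite{km}.

\subsection{Organization of the paper}

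Section~\ref{sec:scaffolds} defines scaffolds and shows that they exist. Section~\ref{sec:ovw} contains the combinatorial lemma. In Section~\ref{sec:consequences}, we deduce Theorem~\ref{thm:main} and ask two questions.

\section{Scaffolds}\label{sec:scaffolds}

We write $\omega$ for the standard integers and $\NN$ for the integers of the theory at hand. An integer $a$ is identified with $\{0, \dots, a-1\}$. For non-empty finite sets, $X < Y$ means $\max X < \min Y$.

Let $\HJ$ be the primitive recursive function of Theorem~\ref{thm:hj} below. For $a \geq 2$, put
\[
R(a) = a^{a^a}, \qquad H(a) = a^{R(a)^a} + \max_{1 \leq k < a} \HJ(k, R(a)).
\]
Both functions are primitive recursive, and $H(a) > a$. If $|A| < a$, then there are at most $R(a)$ functions from $A^a$ to $a$.

Given a node $a$ of a rooted tree $T$, let $T(a)$ be the tree formed by $a$ and its descendants.

\begin{definition}
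A \emph{scaffold of height $n$} is a finite rooted tree $T$, whose nodes are integers $\geq 2$ and whose leaves all have depth $n$, such that
\begin{itemize}
\item[(a)] if $a_0 < \dots < a_{r-1}$ are the children of $a$, then $\{a\} < T(a_0) < \dots < T(a_{r-1})$;
\item[(b)] $H(x) \leq y$ for all nodes $x < y$.
\end{itemize}
It has \emph{width $m$} if each node $a$ which is not a leaf has exactly $R(a)^m$ children. A \emph{pruning} of $T$ is a scaffold of the same height, obtained from $T$ by deleting some nodes together with their descendants.
\end{definition}

The root of $T$ is $\min T$, and every leaf of a pruning of $T$ is a leaf of $T$.

Now let $\theta(x,y,z)$ be a $\Delta^0_0$ formula, possibly with number and set parameters.

\begin{definition}\label{def:theta}
A scaffold is a \emph{$\theta$-scaffold} if any three nodes $a < b < e$ lying on a common branch satisfy
\[
\forall x < a\, \exists y < b\, \forall z < e\ \theta(x,y,z).
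\]
\end{definition}

These notions are all $\Delta^0_1$ over $\RCA_0$. The next lemma is the only step in the proof of Theorem~\ref{thm:main} which uses $\BSig_2$.

\begin{lemma}\label{lem:existence}
Let $n \in \omega$. The theory $\RCA_0 + \BSig_2 + \forall x \exists y \forall z\, \theta(x,y,z)$ proves that for all $m$ and all $a \geq 2$, there is a $\theta$-scaffold of height $n$ and width $m$ with root~$a$.
\end{lemma}

\begin{proof}
We use external induction on $n$. For $n = 0$, take the single node $a$. Assume the statement for $n$, and fix $m$ and $a$. By $\BSig_2$, there is some $b \geq H(a)$ such that $\forall x < a\, \exists y < b\, \forall z\, \theta(x,y,z)$. By $\Sigma^0_1$-induction, for every $r \geq 1$ there is a sequence $T_0, \dots, T_{r-1}$ of $\theta$-scaffolds of height $n$ and width $m$ with
\[
\min T_0 = b \quad \text{and} \quad \min T_{i+1} = H(\max T_i) \text{ for } i < r-1.
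\]
Take $r = R(a)^m$ and make their roots the children of $a$. This gives a scaffold of height $n+1$ and width $m$. Consider three nodes on one of its branches. Either they lie in a single $T_i$, or the first is $a$ and the second is at least $b$. In both cases they satisfy the condition of Definition~\ref{def:theta}.
\end{proof}

\subsection{Scaffolds and variable words}

Since $\OVW$ is trivial for the empty alphabet, we take all alphabets to be of the form $A = \{0, \dots, k-1\}$ with $k \geq 1$. The word made of $n$ zeros is written $0^n$, and positions in a word are counted from $0$.

\begin{definition}
A \emph{variable word} over $A$ is a finite word $w$ over $A \sqcup \{x_0, \dots, x_{n-1}\}$, for some $n \geq 1$, in which each $x_i$ occurs, and all occurrences of $x_i$ precede all occurrences of $x_{i+1}$. We let $\Pos(w)$ be the set of positions at which some variable occurs for the first time.

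A \emph{full instance} of $w$ is a word obtained by substituting a letter for each variable. A \emph{partial instance} of $w$ is a prefix of a full instance, the length of the prefix being in $\Pos(w)$. We call $w$ \emph{$f$-homogeneous} if the coloring $f$ is constant on its partial instances.
\end{definition}

When we concatenate variable words, we keep their variables distinct. After a concatenation or a substitution, the variables are renumbered from left to right.

\begin{example}
Let $A = \{0,1\}$ and $w = 1x_00x_0x_11$. Then $\Pos(w) = \{1,4\}$. The partial instances of $w$ are $1$, $1000$ and $1101$, and one of its four full instances is $110101$.
\end{example}

\begin{definition}
A variable word $w$ \emph{covers} a scaffold $S$ if $\Pos(w)$ meets the interval $[p, H(p))$ for every leaf $p$ of $S$.
\end{definition}

\section{Ordered Variable Word theorem}\label{sec:ovw}

We show that a scaffold can be covered by a homogeneous variable word at the cost of one unit of width. The formula $\theta$ plays no role in this section. We rely on the Hales--Jewett theorem, whose proof by Shelah needs only $\Sigma^0_1$-induction.

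\begin{theorem}[Hales and Jewett~\cite{hj}, Shelah~\cite{shelah}]\label{thm:hj}
There is a primitive recursive function $\HJ$ for which $\RCA_0$ proves the following. If $N = \HJ(|A|, r)$ and $A^N$ is colored with at most $r$ colors, then there is a variable word of length $N$, with a single variable, whose full instances all have the same color.
\end{theorem}

In the next lemma, $w$ should be thought of as occupying the positions in $[a,b)$. The word $\sigma$ stands for whatever is written to its left, and the coloring $g$ records what has already been achieved to its right.

\begin{lemma}[$\RCA_0$]\label{lem:main}
Fix a coloring $f : A^{<\NN} \to \ell$ and an integer $m$. Let $T$ be a scaffold of width $m+1$ with root $a > \max(|A|, \ell, m)$, let $b \geq H(\max T)$, and let $g : A^b \to a$. Then there are a pruning $S$ of $T$ of width $m$ and a variable word $w$ of length $b-a$ such that
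\begin{itemize}
\item[(1)] for each $\sigma \in A^a$, the value $f(\sigma\tau)$ is the same for all partial instances $\tau$ of~$w$;
\item[(2)] for each $\sigma \in A^a$, the value $g(\sigma\tau)$ is the same for all full instances $\tau$ of~$w$;
\item[(3)] $0^a w$ covers $S$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the height of $T$, for all $T$, $b$ and $g$ simultaneously. The codes of $S$ and $w$ are bounded primitive recursively in $T$ and $b$, so this is a $\Pi^0_1$-induction with parameter $f$, which is available in $\RCA_0$.

\medskip\noindent
\emph{Height zero.} Here $T = \{a\}$. Let $N = \HJ(|A|, R(a))$, so that $a + N \leq H(a) \leq b$. Color each $\tau \in A^N$ by the function
\[
A^a \to a, \qquad \sigma \mapsto g(\sigma\, \tau\, 0^{b-a-N}).
\]
There are at most $R(a)$ colors. Let $v$ be given by Theorem~\ref{thm:hj}, and put $w = v\,0^{b-a-N}$ and $S = T$. Item (1) holds because $w$ has only one partial instance, and (2) holds by the choice of $v$. The variable of $0^a w$ first occurs in $[a, a+N)$, which gives (3).

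\medskip\noindent
\emph{Positive height.} Let $a_0 < \dots < a_{r-1}$ be the children of $a$, where $r = R(a)^{m+1} \leq R(a)^a$, and put $a_r = b$. Note that $a_{i+1} \geq H(\max T(a_i))$ for every $i < r$.

For $i = r, r-1, \dots, 0$, we define a coloring $g_i$ of $A^{a_i}$ by tuples of $r-i+1$ integers smaller than $a$. Start with $g_r = g$. Suppose that $g_{i+1}$ is defined. It has at most $a^r \leq H(a) \leq a_i$ colors, so we may regard it as a map into $a_i$ and apply the induction hypothesis to $T(a_i)$, $a_{i+1}$ and $g_{i+1}$. We obtain a pruning $S_i$ of $T(a_i)$ and a variable word $w_i$ of length $a_{i+1} - a_i$. For $\rho \in A^{a_i}$, let
\[
g_i(\rho) = \big(f(\rho\tau),\ g_{i+1}(\rho\tau')\big), \tag{$*$}
\]
where $\tau$ is a partial instance and $\tau'$ is a full instance of $w_i$. By (1) and (2) for $w_i$, the choice of $\tau$ and $\tau'$ does not matter. Taking the least suitable pair $(S_i, w_i)$ at each step makes this construction primitive recursive in $f$.

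Let $v = 0^{a_0-a}\, w_0 \cdots w_{r-1}$, a variable word of length $b-a$. Define functions $h_0, \dots, h_r : A^a \to a$ by
\[
g_0(\sigma\, 0^{a_0-a}) = \big(h_0(\sigma), \dots, h_r(\sigma)\big).
\]
By $(*)$ and induction on $i \leq r$, for every $\sigma \in A^a$ and every $\rho = \sigma\, 0^{a_0-a}\, \tau_0 \cdots \tau_{i-1}$ in which each $\tau_j$ is a full instance of $w_j$, we have $g_i(\rho) = (h_i(\sigma), \dots, h_r(\sigma))$. Reading the first coordinate, we get
\begin{itemize}
\item[(i)] $f(\sigma\tau) = h_i(\sigma)$ for every partial instance $\tau$ of $v$ which is cut at a variable coming from $w_i$, where $i < r$;
\item[(ii)] $g(\sigma\tau) = h_r(\sigma)$ for every full instance $\tau$ of $v$.
\end{itemize}

There are at most $R(a)$ functions from $A^a$ to $a$, and $r = R(a)^{m+1}$. Hence there is a set $J$ of exactly $R(a)^m$ indices $i < r$ for which the functions $h_i$ coincide. Let $S$ consist of the root $a$ and the trees $S_i$ for $i \in J$. This is a pruning of $T$ of width $m$. Let $w$ be obtained from $v$ by substituting $0$ for all the variables coming from the words $w_i$ with $i \notin J$. Then (1) follows from (i) and the choice of $J$, and (2) follows from (ii). Finally, for $i \in J$, the word $w_i$ starts at position $a_i$ in $0^a w$, and $0^{a_i} w_i$ covers $S_i$. This gives (3).
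\end{proof}

\begin{corollary}[$\RCA_0$]\label{cor:cover}
Let $f : A^{<\NN} \to \ell$, and let $T$ be a scaffold of width $m+1$ with root $a > \max(|A|, \ell, m)$. Then some pruning of $T$ of width $m$ is covered by an $f$-homogeneous variable word.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:main} with $b = H(\max T)$ and $g$ constant, and take $0^a w$.
\end{proof}

\section{Consequences and open questions}\label{sec:consequences}

Let $M$ be a model of $\mathsf{I}\Sigma_1$. By a \emph{cut} of $M$ we mean a non-empty proper initial segment $I$ with no greatest element. It is \emph{semi-regular} if $E \cap I$ is bounded in $I$ whenever $E$ is an $M$-finite set with $|E| \in I$. We write $\Cod(M/I)$ for the family of all sets $E \cap I$, where $E$ is $M$-finite.

\begin{proposition}[Kirby and Paris~\cite{kp}, see {\cite[Section IX.3]{simpson}}]\label{prop:cut}
If $I$ is a semi-regular cut of a model $M$ of $\mathsf{I}\Sigma_1$, then $I$ is closed under the primitive recursive functions and $(I, \Cod(M/I)) \models \WKL_0$.
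\end{proposition}

\begin{mainagain}
Every $\forall\Pi^0_4$ sentence provable in $\WKL_0 + \OVW$ is provable in $\RCA_0 + \BSig_2$.
\end{mainagain}

\begin{proof}
Let $\Phi$ be a sentence $\forall X \forall t \exists x \forall y \exists z\, \varphi(X,t,x,y,z)$, with $\varphi$ in $\Delta^0_0$, which $\RCA_0 + \BSig_2$ does not prove. We build a model of $\WKL_0 + \OVW + \neg\Phi$.

Take a countable non-standard model $\M = (M, \mathcal{X})$ of $\RCA_0 + \BSig_2 + \neg\Phi$. Choose $C \in \mathcal{X}$ and $c \in M$ such that $\M \models \forall x \exists y \forall z\, \theta(x,y,z)$, where $\theta(x,y,z)$ is $\neg\varphi(C,c,x,y,z)$. By Lemma~\ref{lem:existence}, every standard $n$ satisfies in $\M$ the $\Sigma^0_1$ formula
\begin{center}
``there is a $\theta$-scaffold of height $n$ and width $n$ with root $n+c+2$''.
\end{center}
By $\Sigma^0_1$-induction, this formula cannot define $\omega$, so it holds of some non-standard~$d$. Let $T_0$ be a witness.

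\medskip\noindent
\emph{The cut.} Let $(A_s, \ell_s, f_s)_{s \in \omega}$ list all triples in which $f_s : A_s^{<M} \to \ell_s$ is a coloring in $\M$, each triple appearing infinitely often. For $s \in \omega$, we define a scaffold $T_s$ in $\M$ of height $d-s$ and width $d-s$, with root $a_s > d$.

Given $T_s$, choose in $\M$ a pruning $S_s$ of width $d-s-1$. If $|A_s|, \ell_s < a_s$, use Corollary~\ref{cor:cover} to choose it so that it is covered by an $f_s$-homogeneous variable word. As $d$ is non-standard, $a_s$ has at least two children in $S_s$. Let $a_{s+1}$ be the second smallest, and put $T_{s+1} = S_s(a_{s+1})$.

The sequence $(a_s)_{s \in \omega}$ is strictly increasing and bounded by $\max T_0$, so
\[
I = \{x \in M : x < a_s \text{ for some } s \in \omega\}
\]
is a cut, and it contains $c$. Let $\I = (I, \Cod(M/I))$.

\medskip\noindent
\textbf{Claim.} \emph{For every coloring $f : A^{<M} \to \ell$ in $\M$ with $|A|, \ell \in I$, there is an $M$-finite $f$-homogeneous variable word $w$ such that $\Pos(w) \cap I$ is unbounded in~$I$.}

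\smallskip
Indeed, $(A, \ell, f)$ is listed at some stage $s$ with $|A|, \ell < a_s$, so an $f$-homogeneous variable word $w$ covers $S_s$. Given a standard $t \geq s$, let $p$ be a leaf of $S_t$ descending from the smallest child of $a_t$. Then $a_t < p < H(p) \leq a_{t+1}$ by (a) and (b). Since $p$ is also a leaf of $S_s$, the set $\Pos(w)$ meets the interval $(a_t, a_{t+1})$. This proves the claim.

\medskip\noindent
\emph{$\I$ satisfies $\WKL_0$.} Let $E$ be $M$-finite with $|E| \in I$. Apply the claim to the alphabet $\{0\}$ and the coloring $f(0^n) = |E \cap [0,n)|$, which has $|E|+1$ colors. If $p < q$ are in $\Pos(w)$, then $E \cap [p,q) = \emptyset$ by homogeneity. Hence $E \cap I$ is bounded by $\min \Pos(w) \in I$. So $I$ is semi-regular, and Proposition~\ref{prop:cut} applies. In particular, words and the basic operations on them are coded in the same way in $I$ as in $M$.

\medskip\noindent
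\emph{$\I$ satisfies $\OVW$.} Let $f : A^{<I} \to \ell$ be an instance in $\I$, with graph $F \cap I$ for some $M$-finite set $F$. Extend it to a coloring $\hat f : A^{<M} \to \ell$ in $\M$, by letting $\hat f(\sigma)$ be the least $j < \ell$ such that $\langle \sigma, j \rangle \in F$, or $0$ if there is none. Let $w$ be given by the claim for $\hat f$.

The restriction of $w$ to the positions in $I$ and the unbounded set $\Pos(w) \cap I$ both belong to $\Cod(M/I)$. Working in $\I \models \RCA_0$, enumerate the latter in increasing order as $(p_n)_{n \in I}$. Let $c_0$ be the prefix of $w$ of length $p_0$. The segment of $w$ on $[p_n, p_{n+1})$ begins with the variable $x_n$ and contains no other variable. Renaming $x_n$ as $\star$ turns it into a left variable word $w_{n+1}$. Each word $c_0\, w_1[\alpha_1] \cdots w_n[\alpha_n]$ of $\I$ is then a partial instance of $w$, of length $p_n$. So these words all have the same color under $\hat f$, hence under $f$.

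\medskip\noindent
\emph{$\I$ satisfies $\neg\Phi$.} Let $x \in I$, say $x < a_s$, and let $e = \max T_{s+1}$. Every $a_t$ with $t > s$ is a node of $T_{s+1}$, so $e$ lies above $I$. The nodes $a_s < a_{s+1} < e$ are on a common branch of the $\theta$-scaffold $T_0$. Thus there is some $y < a_{s+1}$ such that $\M \models \theta(x,y,z)$ for all $z \in I$. Since $\varphi$ is bounded and $I$ is closed under addition and multiplication, it follows that
\[
\I \models \forall x \exists y \forall z\, \neg\varphi(C \cap I, c, x, y, z).
\]
Finally, $C \cap I \in \Cod(M/I)$, because $C \cap [0, \max T_0]$ is $M$-finite.
\end{proof}

As in~\cite{lp}, the separation from $\ACA_0$ follows.

\begin{corollary}[\cite{lp}]
The theories $\WKL_0 + \OVW$ and $\RCA_0$ prove the same $\forall\Pi^0_3$ sentences. In particular, $\WKL_0 + \OVW \nvdash \ACA_0$.
\end{corollary}

\begin{proof}
Adding $\BSig_2$ to $\RCA_0$ yields no new $\forall\Pi^0_3$ theorem, by the relativized Friedman--Paris theorem (see~\cite{hp}). With Theorem~\ref{thm:main}, this gives the first assertion. The consistency of $\RCA_0$ is a $\Pi^0_1$ sentence which is provable in $\ACA_0$ \cite[Corollary VIII.1.7]{simpson} but, by G\"odel's theorem, not in $\RCA_0$. This gives the second.
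\end{proof}

\subsection{Open questions}

Our cut preserves one prescribed $\Pi^0_3$ formula. Patey's theorem~\cite{patey} suggests that a more careful choice of the scaffold and of the branch might preserve any prescribed arithmetical formula.

\begin{question}
Is there a short derivation of the $\Pi^1_1$ conservation of $\WKL_0 + \OVW$ over $\RCA_0 + \BSig_2$ from Corollary~\ref{cor:cover}?
\end{question}

Le Hou\'erou and Patey~\cite{csl} used large sets to prove the analogue of Theorem~\ref{thm:main} for $\mathsf{CSL}^1_2$, the Carlson--Simpson lemma for $2$-colorings of words with one variable.

\begin{question}
Does $\mathsf{CSL}^1_2$ admit a comparably simple pruning lemma?
\end{question}

\end{document}
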